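# A short proof of atom–electron scattering in the massless Nelson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dybalski and Pizzo constructed scattering states of an atom and an electron (an infraparticle) in the massless Nelson model, and proved that these states cluster. We give a short proof of their theorem, for the same approximating vectors and under weaker hypotheses. The main step is a Fourier transform of the soft-photon cloud in its velocity parameter. It replaces the sum over momentum cells by one Weyl operator at velocity $x/t$. The proof needs no sharp derivative bounds on ground states, no sums over contractions, no cancellation of phases and no almost-orthogonality of cells.

## 1. The theorem

### 1.1 The model

Let $\mathcal F$ be the symmetric Fock space over $L^2(\mathbb R^3,dk)$, with vacuum $\Omega$, number operator $N$, energy $H_f=d\Gamma(|k|)$ and momentum $P_f=d\Gamma(k)$. We write
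$$a(f)=\int\overline{f(k)}\,a(k)\,dk,\qquad \Phi(f)=a^*(f)+a(f),\qquad W(f)=e^{a^*(f)-a(f)}.$$

Particle 1 is the atom and particle 2 is the electron. Fix $0<\bar\alpha\le\frac12$, and put $\bar\alpha_1=\bar\alpha$, $\bar\alpha_2=0$. Let $\chi$ be smooth, radial, non-increasing, supported in $|k|<1$, and equal to $1$ for $|k|\le1-\varepsilon_0$, where $0<\varepsilon_0<1$. The form factors, without and with infrared cut-off, are
$$g_i(k)=\lambda\,\chi(k)\,|k|^{\bar\alpha_i}(2|k|)^{-1/2},\qquad g_i^\sigma=1_{|k|\ge\sigma}\,g_i .$$
On $\mathcal H=L^2(\mathbb R^6;\mathcal F)$ and $\mathcal H_i=L^2(\mathbb R^3;\mathcal F)$ respectively, let
$$H_\sigma=H_f+\sum_{i=1,2}\Big(-\tfrac12\Delta_{x_i}+\Phi(e^{-ik\cdot x_i}g_i^\sigma)\Big),\qquad H_{i,\sigma}=H_f-\tfrac12\Delta_{x_i}+\Phi(e^{-ik\cdot x_i}g_i^\sigma).$$
By the Kato–Rellich theorem these operators are self-adjoint on their free domains. The atom–electron Hamiltonian $H$ is $H_\sigma$ at $\sigma=0$.

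Let $\Pi$ be $e^{iP_f\cdot x_i}$ followed by the Fourier transform in $x_i$. Then $\Pi H_{i,\sigma}\Pi^*=\int^\oplus H_{i,\sigma}(p)\,dp$, where
$$H_{i,\sigma}(p)=\tfrac12(p-P_f)^2+H_f+\Phi(g_i^\sigma).$$
Let $E_{i,\sigma}(p)$ be the bottom of the spectrum of $H_{i,\sigma}(p)$. Put $E_i=E_{i,0}$ and $S=\{|p|<\frac13\}$. For a velocity $|v|<1$, define the cloud profile
$$f_v(k)=\frac{g_2(k)}{|k|-k\cdot v},\qquad f_v^\sigma=1_{|k|\ge\sigma}\,f_v .$$

### 1.2 One-particle input

Besides standard Fock space calculus, we quote only the following spectral facts. There are $\lambda_0,\sigma_0,C>0$ such that, for $0<|\lambda|\le\lambda_0$, $p\in S$ and $0<\sigma\le\tau\le\sigma_0$:

- **(S1)** $E_{i,\sigma}(p-k)\ge E_{i,\sigma}(p)-|k|/2$ for all $k\in\mathbb R^3$.
- **(S2)** $E_{i,\sigma}$ is smooth on $S$, its second derivatives are bounded by $C$, and $|E_{i,\sigma}(p)-E_i(p)|\le C\sigma$.
- **(S3)** $E_{i,\sigma}(p)$ is a simple eigenvalue. Its normalized eigenvector $\psi_{i,\sigma}(p)$, with the phase convention of [DP2, DP4], satisfies $\|\nabla_p\psi_{i,\sigma}(p)\|\le C/\sigma$.
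- **(S4)** With $\phi_\sigma(p)=W(f^\sigma_{\nabla E_{2,\sigma}(p)})\psi_{2,\sigma}(p)$,
$$\|\psi_{1,\sigma}(p)-\psi_{1,\tau}(p)\|\le C\tau^{\bar\alpha},\qquad \|\phi_\sigma(p)-\phi_\tau(p)\|\le C\tau^{1/5}.$$

Results of this type go back to Fröhlich [Fr] and Pizzo [Pi1]. For the present model, (S1) is in [DP2, Proposition 3.2]. It is stated there for $\sigma=\epsilon^n$, and varying $\epsilon\in[\frac14,\frac12]$ covers every $\sigma\le\frac12$. The statements (S2), (S3) and the first half of (S4) are contained in [DP2, Theorem 2.1]. The second half of (S4) follows from [DP2, Corollary 5.6(a)].

All four facts are also inputs of the original proof. The bound $C/\sigma$ in (S3) is only the crude bound of first-order perturbation theory with a gap of order $\sigma$.

By (S1) and (S2), the velocity $V_i=\nabla E_i$ is Lipschitz on $S$, and $|V_i|,|\nabla E_{i,\sigma}|\le\frac12$. Comparing difference quotients with step $\sigma^{1/2}$ gives, for small $\sigma$,
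$$|\nabla E_{i,\sigma}-V_i|\le C\sigma^{1/2}\quad\text{on each compact subset of }S. \tag{1}$$

### 1.3 The approximating vectors

For $h\in L^2(S)$ define the wave packet
$$u_i[h]=u_{i,\sigma,s}[h]=\Pi^*\int^\oplus e^{-isE_{i,\sigma}(p)}h(p)\,\psi_{i,\sigma}(p)\,dp .$$
It solves $i\partial_su_i=H_{i,\sigma}u_i$, and $h\mapsto u_i[h]$ is isometric. By (S4), the single-atom state $\psi_{1,h}=\lim_{\sigma\to0}u_{1,\sigma,0}[h]$ exists.

The *scattering identification* $I$ [HS, DG] is defined by
$$I\big(a^*(f_1)\cdots a^*(f_n)\Omega\otimes\xi\big)=a^*(f_1)\cdots a^*(f_n)\,\xi .$$
On the sector of $\mathcal F\otimes\mathcal F$ with $n$ and $m$ photons, it is $\binom{n+m}{n}^{1/2}$ times symmetrization. Acting pointwise in $(x_1,x_2)$, it is an unbounded operator from $\mathcal H_1\otimes\mathcal H_2$ to $\mathcal H$. With subscripts $1,2$ for the two Fock factors,
$$a^*(f)I=Ia_1^*(f)=Ia_2^*(f),\qquad a(f)I=I\big(a_1(f)+a_2(f)\big),\qquad H_fI=I(H_{f,1}+H_{f,2}), \tag{2}$$
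and $NI=I(N_1+N_2)$.

Fix $h_1,h_2$ with compact support in $S$, and write
$$\Theta[h]=\Theta_{\sigma,s}[h]=u_{1,\sigma,s}[h_1]\otimes u_{2,\sigma,s}[h].$$
In the notation of [DP4], $I\Theta[h]$ is the vector $\hat\eta^*_{1,\sigma}(e^{-isE_{1,\sigma}}h_1)\,\hat\eta^*_{2,\sigma}(e^{-isE_{2,\sigma}}h)\,\Omega$.

Fix parameters $\gamma>1$, $\bar\varepsilon>0$, $0<\alpha<1$ and $0<\kappa\le1-\varepsilon_0$. For large $t$ make the following definitions.

- The infrared cut-off is $\sigma_t=\kappa t^{-\gamma}$.
- The cube $[-\frac12,\frac12]^3$ is divided into cubic cells of side $2^{-n}$, where $2^n\le t^{\bar\varepsilon}<2^{n+1}$. We keep the cells that meet $\operatorname{supp}h_2$.
- Cell $j$ has centre $p_j$ and velocity $v_j=\nabla E_{2,\sigma_t}(p_j)$.
- The function $0\le\theta_j\le1$ is supported in cell $j$. It equals $1$ on the concentric cube shrunk by the factor $1-t^{-7\bar\varepsilon}$.
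- The phase of cell $j$ is
$$\varphi_j(p)=-\lambda^2\int_1^tds\int_{\sigma_t}^{\kappa s^{-\alpha}}dr\int_{\mathbb S^2}d\omega\,\frac{\cos\big(rs\,(1-\omega\cdot\nabla E_{2,\sigma_t}(p))\big)}{1-\omega\cdot v_j}. \tag{3}$$

The approximating vector of [DP4] is
$$\Psi_t=e^{itH}\sum_jW\big(e^{-i|k|t}f_{v_j}^{\sigma_t}\big)\,I\,\Theta_{\sigma_t,t}\big[e^{i\varphi_j}\theta_jh_2\big]. \tag{4}$$
The single-electron vector $\Psi_t^{\rm el}$ is given by the same formula, with $H_{2,0}$ in place of $H$ and $u_2$ in place of $I\Theta$.

Call $(h_1,h_2)$ *admissible* if both functions are Lipschitz with compact support in $S$, and
$$V_1(\operatorname{supp}h_1)\cap V_2(\operatorname{supp}h_2)=\emptyset .$$

**Theorem.** *Let $0<|\lambda|\le\lambda_0$. For every admissible pair, the norm limits*
$$\Psi^+_{h_1,h_2}=\lim_{t\to\infty}\Psi_t,\qquad \psi^+_{2,h_2}=\lim_{t\to\infty}\Psi_t^{\rm el}$$
*exist and do not depend on $\gamma$, $\bar\varepsilon$ or the choice of the $\theta_j$. For any two admissible pairs,*
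$$\langle\Psi^+_{h_1,h_2},\Psi^+_{h_1',h_2'}\rangle=\langle h_1,h_1'\rangle\langle h_2,h_2'\rangle=\langle\psi_{1,h_1},\psi_{1,h_1'}\rangle\,\langle\psi^+_{2,h_2},\psi^+_{2,h_2'}\rangle . \tag{5}$$

### 1.4 Previous work and what is new

Pizzo [Pi2] constructed the single-electron states, following Fröhlich [Fr]. Dybalski and Pizzo treated two atoms in [DP1], and one atom with one electron in [DP4]. Beaud, Dybalski and Graf [BDG] later simplified the single-electron construction. They use different approximating vectors, still rely on the sharp estimates of [DP2, DP3], and do not treat a second particle. To my knowledge, [DP4] contains the only previous proof of the atom–electron theorem.

The Theorem contains the main theorem of [DP4]. That theorem also assumes that $h_i\in C^2$, that the velocity supports avoid $0$, that $\gamma>4$ is large, and that $\bar\varepsilon$ and $1-\alpha$ are small. It further reduces $\lambda_0$ depending on these parameters. We need none of these restrictions.

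The main contribution is the proof. It uses no lemma of [DP4] and no earlier scattering theorem.

| In [DP4] | Here |
|---|---|
| Sharp second-derivative bounds on ground states and their photon wave functions (the main results of [DP2, DP3]) | A cut-off in $x/t$ makes any power rate of localization sufficient (Lemma 4) |
| Sums over contractions, each estimated by non-stationary phase | One interpolation inequality and one Fourier estimate (Lemmas 2 and 3) |
| Almost-orthogonality of cells and change of partition | One Fourier transform in the velocity (Step 1) |
| Cancellation of the phase in Cook's argument | The phase converges and is absorbed into $h_2$ (Step 1) |
| Cell-by-cell shift of the infrared cut-off | Comparison of two coherent states (Step 3) |
| Clustering estimates that include the clouds | The clouds cancel by unitarity (Step 4) |

Several ideas are borrowed. Varying the time and the cut-off separately, and deducing localization from Hölder continuity in $p$, come from [Pi2]. Replacing the velocity by $x/t$ follows Yafaev's approach to long-range potential scattering [Ya]. The rapid decay of the cloud's field inside the light cone is used in [BDG]. Localization in Fock space is as in [DG], and the pull-through bounds are Fröhlich's [Fr].

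## 2. Four lemmas

Fix an admissible pair and exponents $1<\gamma_-<\gamma<\gamma_+$. From now on $t$ is large, and
$$t\le s\le2t,\qquad t^{-\gamma_+}\le\sigma,\sigma'\le t^{-\gamma_-}.$$
All estimates are uniform in $s,\sigma,\sigma'$ and in the parameters $v,q$ introduced below. We put $\langle q\rangle=(1+|q|^2)^{1/2}$ and use two abbreviations:

- $X\lesssim Y$ means that $X\le C_\epsilon t^\epsilon Y$ for every $\epsilon>0$.
- $\xi\approx\xi'$ means that $\|\xi-\xi'\|\le Ct^{-\eta}$ for some $\eta>0$.

A *symbol of order $\mu$* is a Hilbert-space-valued $C^2$ function $F$ on $\mathbb R^d\setminus\{0\}$ that vanishes for $|k|\ge1$ and satisfies
$$\|\partial^\beta F(k)\|\le C|k|^{\mu-|\beta|}\quad\text{for }|\beta|\le2,$$
uniformly in all parameters.

**Lemma 1 (photon content).** *Let $p\in S$. The following holds for every cut-off $0<\sigma\le\sigma_0$.*

*(a) The vector $\psi_{i,\sigma}(p)$ contains only photons with $\sigma\le|k|\le1$. For every $z\ge1$,*
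$$\|z^N\psi_{1,\sigma}(p)\|\le C_z,\qquad\|z^N\psi_{2,\sigma}(p)\|\le\sigma^{-C(z^2-1)}.$$
*In particular, $\|(N+1)^n\psi_{i,\sigma}(p)\|\lesssim1$ for each $n$, whenever $\sigma\ge t^{-\gamma_+}$.*

*(b) We have $a(k)\psi_{i,\sigma}(p)=1_{|k|\ge\sigma}F(k)$, where $F$ is a symbol of order $\bar\alpha_i-\frac32$.*

*Proof.* Drop the indices $i,\sigma$ from $H,E,\psi$. The pull-through formula $a(k)H(p)=(H(p-k)+|k|)a(k)+g_i^\sigma(k)$ gives, for almost all $k_1,\dots,k_n$,
$$\Big(H\big(p-\textstyle\sum_lk_l\big)+\sum_l|k_l|-E(p)\Big)\prod_la(k_l)\,\psi=-\sum_lg_i^\sigma(k_l)\prod_{m\ne l}a(k_m)\,\psi .$$
By (S1), the operator in parentheses is at least $\frac12\sum_l|k_l|$. Put $\ell(k)=2|g_i^\sigma(k)|/|k|$. Induction on $n$ gives $\|\prod_la(k_l)\psi\|\le\prod_l\ell(k_l)$. This proves the support statement, and
$$\|z^N\psi\|^2=\sum_n\frac{(z^2-1)^n}{n!}\int\Big\|\prod_{l=1}^na(k_l)\psi\Big\|^2dk_1\cdots dk_n\le e^{(z^2-1)\|\ell\|^2}.$$
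Here $\|\ell\|^2\le C$ for the atom, and $\|\ell\|^2\le C\log(1/\sigma)$ for the electron. Taking $z$ close to $1$ gives the last claim of (a).

For (b), take $F(k)=-g_i(k)R(k)\psi$, where $R(k)=(H(p-k)+|k|-E(p))^{-1}$. Let $0<|k|\le1$. Then $\|R\|\le2/|k|$ and
$$\nabla_k(R^{-1})=k/|k|-(p-k-P_f).$$
Since $(p-k-P_f)^2\le2R^{-1}+C$, we get $\|\nabla_k(R^{-1})R\|\le C/|k|$. The second derivatives of $R^{-1}$ are scalars of size $O(1/|k|)$. Applying $\partial R=-R\,\partial(R^{-1})R$ up to twice gives $\|\partial^\beta R\|\le C|k|^{-1-|\beta|}$ for $|\beta|\le2$. ∎

Since $\Pi^*a(k)\Pi=e^{ik\cdot x_i}a(k)$, part (b) implies, for $\|h\|_2\le C$,
$$a_i(k)\Theta[h]=1_{|k|\ge\sigma}\,e^{-ik\cdot x_i}F_i(k),\qquad F_i\text{ a symbol of order }\bar\alpha_i-\tfrac32 . \tag{6}$$

Call a $t$-dependent vector $\Xi\in\mathcal H_1\otimes\mathcal H_2$ *tame* if there is a $K$ such that
$$\|z^{N_1}2^{N_2}\Xi\|\le C_z\,t^K\quad\text{for every }z\ge1.$$
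By Lemma 1(a), $\Theta[h]$ is tame when $\|h\|_2\le C$, even with $3$ in place of $2$. It therefore stays tame when we apply an operator $a_i(f)$ with $\|f\|\le C$. The same holds for $-i\nabla_{x_i}$, which acts in the fibre as $p-P_f$ and is bounded by $N_i+1$ on these vectors. Finite sums, and uniformly bounded operators commuting with $N_1$ and $N_2$, also preserve tameness. These remarks cover every use of the next lemma, except one in Step 3 that is checked there.

**Lemma 2 ($I$ is almost bounded).** *Let $\Xi$ be tame, and suppose $\|\Xi\|\lesssim Mt^{-\delta}$, where $M\ge1$ and $\delta\ge0$. Then $\|(N+1)^3I\Xi\|\lesssim Mt^{-\delta}$.*

*Proof.* Let $\Xi_{n,m}$ be the component with $N_1=n$ and $N_2=m$. For $0<b<1$, the Cauchy–Schwarz inequality and the binomial theorem give
$$\Big(\sum_{n+m=l}\tbinom ln^{1/2}\|\Xi_{n,m}\|\Big)^2\le\sum_{n+m=l}(1-b)^{-n}b^{-m}\|\Xi_{n,m}\|^2 .$$
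Hence $\|I\Xi\|\le\|(1-b)^{-N_1/2}b^{-N_2/2}\Xi\|$. Given $0<\vartheta<1$, take $b=2^{-\vartheta}$. For $z$ large enough, Hölder's inequality then gives
$$\|(N+1)^3I\Xi\|\le C_\vartheta\|(z^{N_1}2^{N_2})^\vartheta\Xi\|\le C_\vartheta\|\Xi\|^{1-\vartheta}\|z^{N_1}2^{N_2}\Xi\|^\vartheta\lesssim Mt^{-\delta+\vartheta(K+\delta)} .$$
The exponent $\vartheta$ can be taken arbitrarily small. ∎

**Lemma 3 (Fourier decay).** *Let $F$ be a symbol of order $\mu$, and let $1\le R\le1/\sigma$. Put $\check F(y)=\int_{|k|\ge\sigma}e^{ik\cdot y}F(k)\,dk$.*

*(a) If $0<\mu+d<2$, then $\|1_{|y|\ge R}\,\check F(y)\|\le CR^{-\mu-d}$. Here $y$ may be a point of $\mathbb R^d$ or a $d$-tuple of commuting self-adjoint operators.*

*(b) If $d=3$ and $\mu=\bar\alpha-\frac32$, then $\int_{|y|\ge R}\|\check F(y)\|^2dy\le CR^{-2\bar\alpha}$.*

*Proof.* Use a smooth cut-off on the scale $1/R$ to write $1_{|k|\ge\sigma}F=F_<+F_>$. Since $\sigma\le1/R$, we have $F_>\in C_c^2$, and
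$$\|F_<(k)\|\le C|k|^\mu1_{|k|\le2/R},\qquad\|\Delta F_>(k)\|\le C|k|^{\mu-2}1_{|k|\ge1/R}.$$
On $|y|\ge R$, integration by parts gives
$$\check F(y)=\int e^{ik\cdot y}F_<\,dk-|y|^{-2}\int e^{ik\cdot y}\Delta F_>\,dk .$$
The $L^1$ norms of $F_<$ and $R^{-2}\Delta F_>$ are $O(R^{-\mu-d})$, which proves (a). In case (b) their $L^2$ norms are $O(R^{-\bar\alpha})$, and Plancherel's theorem applies. ∎

We next record two facts about clouds. If $\langle f,f'\rangle$ is real, then
$$W(f)W(f')=W(f+f'),\qquad\|(W(f)-W(f'))\xi\|\le2\|f-f'\|\,\|(N+1)^{1/2}\xi\|. \tag{7}$$
Also, for $|v|\le\frac34$ and every multi-index $\beta$,
$$\|\partial_v^\beta f_v^\sigma\|^2\le C_\beta\log(1/\sigma)\lesssim1 . \tag{8}$$

Let $\sigma\le\tau\le\sigma_0$. By (S4) and (7),
$$\psi_{2,\sigma}(p)=W\big(f^\tau_{\nabla E_{2,\tau}(p)}-f^\sigma_{\nabla E_{2,\sigma}(p)}\big)\psi_{2,\tau}(p)+O(\tau^{1/5}).$$
By (1), (7), (8) and Lemma 1(a), replacing both gradients by $V_2(p)$ costs $\lesssim\tau^{1/2}$. Thus, on compact subsets of $S$,
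$$\big\|\psi_{2,\sigma}(p)-W\big(f^\tau_{V_2(p)}-f^\sigma_{V_2(p)}\big)\psi_{2,\tau}(p)\big\|\lesssim\tau^{1/5}. \tag{9}$$

Put $\rho=\bar\alpha/5$. Let $\|h\|_{\rm Lip}$ be the supremum of $|h|$ plus its Lipschitz constant.

**Lemma 4 ($x/s$ is the velocity).** *Let $h$ be Lipschitz and supported in $\operatorname{supp}h_i$. For all $q\in\mathbb R^3$,*
$$\big\|e^{iq\cdot x_i/s}u_i[h]-u_i[e^{iq\cdot V_i}h]\big\|\lesssim t^{-\rho}\langle q\rangle^2\|h\|_{\rm Lip}. \tag{10}$$
*If a real function $G\in\mathbb R+C_c^\infty(\mathbb R^3)$ vanishes on $V_i(\operatorname{supp}h_i)$, then*
$$\|G(x_i/s)\,u_i[h]\|\lesssim t^{-\rho}\|h\|_{\rm Lip},\qquad\|G(x_i/s)\,\nabla u_i[h]\|\lesssim t^{-\rho/2}\|h\|_{\rm Lip}. \tag{11}$$

*Proof.* The bound (10) is trivial for $|q|\ge t^{1/2}$. Otherwise put $p'=p-q/s$. In the fibre $p$, the two vectors in (10) are
$$e^{-isE_{i,\sigma}(p')}h(p')\psi_{i,\sigma}(p')\qquad\text{and}\qquad e^{-isE_{i,\sigma}(p)+iq\cdot V_i(p)}h(p)\psi_{i,\sigma}(p).$$
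Both vanish unless $p$ and $p'$ lie in a fixed compact ball in $S$. We compare the three factors.

By (S2) and (1), the exponents differ by $O(|q|^2/s+|q|\sigma^{1/2})$. The values of $h$ differ by at most $\|h\|_{\rm Lip}|q|/s$. For the eigenvectors, pass to the cut-off $\tau=t^{-1/2}$, using (S4) for the atom and (9) for the electron. Then (S3), (7) and (8) give
$$\|\psi_{i,\sigma}(p)-\psi_{i,\sigma}(p')\|\lesssim\tau^{\bar\alpha}+\tau^{1/5}+|p-p'|/\tau\le Ct^{-\rho}\langle q\rangle .$$
This proves (10).

Integrating (10) against the Fourier transform of $G$ compares $G(x_i/s)u_i[h]$ with $u_i[G(V_i)h]=0$. This gives the first bound in (11). For the second, write $u=u_i[h]$ and evaluate $G$ and $\nabla G$ at $x_i/s$. Integration by parts gives
$$\|G\nabla u\|^2=-\langle Gu,\;G\Delta u+2s^{-1}\nabla G\cdot\nabla u\rangle .$$
By Lemma 1(a), $\|\nabla u\|+\|\Delta u\|\le C\|(N+1)^2u\|\lesssim\|h\|_2$, and the bound follows. ∎

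Choose $J_1,J_2\in C_c^\infty(\{|v|<\frac23\})$ with values in $[0,1]$ and disjoint supports, such that $J_i=1$ near $V_i(\operatorname{supp}h_i)$. Put $J=J_1(x_1/s)J_2(x_2/s)$. For some $c>0$,
$$|x_i|\le\tfrac23s\quad\text{and}\quad|x_1-x_2|\ge ct\qquad\text{on }\operatorname{supp}J. \tag{12}$$
Let $\mathbf DJ=\partial_sJ-\frac i2[\Delta_{x_1}+\Delta_{x_2},J]$. Each term of $\mathbf DJ$ contains a factor $s^{-1}$ and a derivative of $J_1$ or $J_2$. So (11) gives
$$\|(1-J)\Theta[h]\|\lesssim t^{-\rho}\|h\|_{\rm Lip},\qquad\|(\mathbf DJ)\Theta[h]\|\lesssim t^{-1-\rho/2}\|h\|_{\rm Lip}. \tag{13}$$

## 3. Proof of the Theorem

### Step 1. Removing the phases and the cells

In (3), put $w=\nabla E_{2,\sigma_t}(p)$ and $b=1-\omega\cdot w\in[\frac12,\frac32]$. The $r$-integral of the cosine equals
$$\frac{\sin(b\kappa s^{1-\alpha})-\sin(b\sigma_ts)}{bs}.$$
Integrating over $s$ gives $\varphi_j(p)=\Lambda(v_j,w)+O(t^{\alpha-1}+t\sigma_t)$, where
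$$\Lambda(v,w)=-\frac{\lambda^2}{1-\alpha}\int_{\mathbb S^2}\frac{d\omega}{(1-\omega\cdot v)(1-\omega\cdot w)}\int_{\kappa(1-\omega\cdot w)}^\infty\frac{\sin r}{r}\,dr .$$
The function $\Lambda$ is smooth for $|v|,|w|<1$. Define the Lipschitz function
$$h_*=e^{i\Lambda(V_2,V_2)}h_2,$$
which does not depend on $t$.

On cell $j$, both $v_j$ and $w$ lie within $C(t^{-\bar\varepsilon}+\sigma_t^{1/2})$ of $V_2(p)$. Moreover, $\sum_j\theta_j=1$ on $\operatorname{supp}h_2$ outside a set of measure at most $3t^{-7\bar\varepsilon}$. Hence, for some $\eta>0$ and all $q\in\mathbb R^3$,
$$\Big\|\sum_je^{iq\cdot v_j}e^{i\varphi_j}\theta_jh_2-e^{iq\cdot V_2}h_*\Big\|_2\le C\langle q\rangle\,t^{-\eta}. \tag{14}$$

Fix $\zeta\in C_c^\infty(\{|v|<\frac34\})$ with $0\le\zeta\le1$ and $\zeta=1$ for $|v|\le\frac23$. Let $m(k)$ satisfy $|m|\le1$ and vanish for $|k|<t^{-\gamma_+}$. Consider the operator family
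$$A(v)=\zeta(v)W(mf_v),\qquad\hat A(q)=(2\pi)^{-3}\int e^{-iq\cdot v}A(v)\,dv .$$
The scalar products $\langle mf_v,mf_{v'}\rangle$ are real, so these Weyl operators commute. Therefore $\partial_v^\beta W(mf_v)$ is $W(mf_v)$ times a polynomial of degree at most $|\beta|$ in the operators $a^*(m\partial_v^{\beta'}f_v)-a(m\partial_v^{\beta'}f_v)$. Six integrations by parts and (8) give, for $\xi\in D(N^3)$,
$$\|\hat A(q)\xi\|\lesssim\langle q\rangle^{-6}\|(N+1)^3\xi\|,\qquad A(v)\xi=\int e^{iq\cdot v}\hat A(q)\xi\,dq . \tag{15}$$

Apply this to $A_{\sigma,s}(v)=\zeta(v)W(e^{-i|k|s}f_v^\sigma)$. Define a vector without cells by
$$Z(\sigma,s)=e^{isH}A_{\sigma,s}(x_2/s)\,I\,\Theta_{\sigma,s}[h_*],$$
where $A_{\sigma,s}(x_2/s)$ acts pointwise in $x_2$. Insert (15) with $v=x_2/s$. The factor $e^{iq\cdot x_2/s}$ commutes with $I$. Since $\langle q\rangle^{-4}$ is integrable, (10) and Lemma 2 give
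$$Z(\sigma,s)\approx e^{isH}\int\hat A_{\sigma,s}(q)\,I\,\Theta_{\sigma,s}[e^{iq\cdot V_2}h_*]\,dq . \tag{16}$$

On the other hand, $\zeta(v_j)=1$. So (4), (15) and linearity give exactly
$$\Psi_t=e^{itH}\int\hat A_{\sigma_t,t}(q)\,I\,\Theta_{\sigma_t,t}\Big[\sum_je^{iq\cdot v_j}e^{i\varphi_j}\theta_jh_2\Big]dq .$$
Comparing this with (16), by means of (14), (15) and Lemma 2, we obtain
$$\Psi_t\approx Z(\sigma_t,t). \tag{17}$$

### Step 2. Changing the time

We show that
$$Z(\sigma,s)\approx Z(\sigma,t). \tag{18}$$
Fix $|v|\le\frac34$ and $q\in\mathbb R^3$. Put
$$W_s=W(e^{-i|k|s}f_v^\sigma),\qquad\Theta_s=\Theta_{\sigma,s}[e^{iq\cdot V_2}h_*],\qquad\xi_s=IJ\Theta_s .$$
Then $\|e^{iq\cdot V_2}h_*\|_{\rm Lip}\le C\langle q\rangle$, and $\|\xi_s\|\lesssim1$ by Lemma 2.

We apply Cook's method to $e^{isH}W_s\xi_s$. By Lemma 1(a), $\Theta_s$ has bounded total and single-photon momenta, and all its exponential moments of $N_1+N_2$ are finite. Hence $\xi_s$ lies in $D(H)$ and is $C^1$ in $s$. Also $W_s$ preserves $D(H)$. This justifies the following computation.

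We have $\partial_sW_s=-i[H_f,W_s]$ and $W(f)^*\Phi(g)W(f)=\Phi(g)+2\operatorname{Re}\langle g,f\rangle$. By (2),
$$H_\sigma I=I\,(H_{1,\sigma}+H_{2,\sigma}+T),\qquad T=a_1(e^{-ik\cdot x_2}g_2^\sigma)+a_2(e^{-ik\cdot x_1}g_1^\sigma).$$
Therefore
$$\frac d{ds}\,e^{isH}W_s\xi_s=e^{isH}W_s\Big(I(\mathbf DJ)\Theta_s+i(H-H_\sigma)\xi_s+iIJT\Theta_s+iU_s\xi_s\Big),$$
where $U_s$ is multiplication by $2\operatorname{Re}\sum_i\langle e^{-ik\cdot x_i}g_i,e^{-i|k|s}f_v^\sigma\rangle$. We bound the four terms.

*First term.* By (13) and Lemma 2, its norm is $\lesssim\langle q\rangle t^{-1-\rho/2}$.

*Second term.* The vector $\xi_s$ has no photons below $\sigma$, and $\|g_i-g_i^\sigma\|\le C\sigma$. So the norm is $\lesssim\sigma$.

*Third term.* By (6),
$$T\Theta_s=\int_{|k|\ge\sigma}\Big(e^{ik\cdot(x_2-x_1)}g_2(k)F_1(k)+e^{ik\cdot(x_1-x_2)}g_1(k)F_2(k)\Big)dk .$$
Both $g_2F_1$ and $g_1F_2$ are symbols of order $\bar\alpha-2$. By (12), Lemma 3(a) and Lemma 2, the norm of the third term is $\lesssim t^{-1-\bar\alpha}$.

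*Fourth term.* In polar coordinates,
$$U_s=\frac{\lambda^2}2\sum_i\int_{\mathbb S^2}\frac{d\omega}{1-\omega\cdot v}\int_{r\in\mathbb R,\,|r|\ge\sigma}\chi(r\omega)^2|r|^{\bar\alpha_i}e^{ir(s-\omega\cdot x_i)}dr .$$
On $\operatorname{supp}J$ we have $s-\omega\cdot x_i\ge t/3$. For $i=1$, the inner integral is $O(t^{-1-\bar\alpha})$ by Lemma 3(a) with $d=1$. For $i=2$, it differs by $O(\sigma)$ from the Fourier transform of a function in $C_c^\infty(\mathbb R)$, so it is $O(t^{-2}+\sigma)$. The norm of the fourth term is therefore $\lesssim t^{-1-\bar\alpha}+\sigma$.

Now integrate from $t$ to $s$, and remove $J$ at both endpoints using (13) and Lemma 2. With $X_{v,q}(s)=e^{isH}W_sI\Theta_s$ and $\delta=\min(\rho/2,\gamma_--1)$, we get
$$\|X_{v,q}(s)-X_{v,q}(t)\|\lesssim\langle q\rangle\,t^{-\delta}. \tag{19}$$

By (15) and Lemma 2, the region $|q|>t^{\delta/5}$ contributes $\lesssim t^{-3\delta/5}$ to (16). Hence
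$$Z(\sigma,s)\approx(2\pi)^{-3}\int_{|q|\le t^{\delta/5}}\int\zeta(v)\,e^{-iq\cdot v}X_{v,q}(s)\,dv\,dq .$$
By (19), the right side changes by $\lesssim t^{4\delta/5}t^{-\delta}$ between the times $t$ and $s$. This proves (18).

### Step 3. Changing the cut-off

We show that
$$Z(\sigma',s)\approx Z(\sigma,s). \tag{20}$$
We may assume $\sigma'<\sigma$. Write $\Theta_{\sigma,s}[h_*]=u_1\otimes u_2$ and $\Theta_{\sigma',s}[h_*]=u_1'\otimes u_2'$. By (S2), the phases $sE_{i,\sigma}$ and $sE_{i,\sigma'}$ differ by $O(t\sigma)$. Together with (S4), this gives $u_1'\approx u_1$.

For the electron, put
$$d_v=f_v^\sigma-f_v^{\sigma'}=-1_{\sigma'\le|k|<\sigma}\,f_v,\qquad B(v)=\zeta(v)W(d_v).$$
The bounds (15) apply to $B$. Using (9), then (15), then (10), we find
$$\Pi u_2'\approx B(V_2(p))\,\Pi u_2=\int\hat B(q)\,\Pi u_2[e^{iq\cdot V_2}h_*]\,dq\approx\int\hat B(q)\,\Pi\,e^{iq\cdot x_2/s}u_2\,dq .$$
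In the last step, the weight in (15) is handled by Lemma 1(a) and the inequality $\|(N+1)^3\xi\|^2\le\|\xi\|\,\|(N+1)^6\xi\|$. Since $\Pi^*W(f)\Pi=W(e^{-ik\cdot x_2}f)$, it follows that
$$u_2'\approx\zeta(x_2/s)\,W\big(e^{-ik\cdot x_2}d_{x_2/s}\big)\,u_2 .$$

Factor $\mathcal F$ into the Fock spaces over $|k|<\sigma$ and $|k|\ge\sigma$. The vector $u_2(x_2)$ is the vacuum in the first factor, and the Weyl operator above acts only on that factor. Compare the profiles $f=e^{-ik\cdot x_2}d_{x_2/s}$ and $f'=e^{-i|k|s}d_{x_2/s}$ for $|x_2|\le\frac34s$. They have equal norms, so
$$\langle W(f)\Omega,W(f')\Omega\rangle=e^{\langle f,f'-f\rangle},\qquad|\langle f,f'-f\rangle|\le C\int_{|k|<\sigma}\frac{s|k|}{|k|^3}\,dk\le Ct\sigma .$$
Thus $\|W(f)\Omega-W(f')\Omega\|^2\le Ct\sigma$, and
$$u_2'\approx Lu_2,\qquad L=\zeta(x_2/s)\,W\big(e^{-i|k|s}d_{x_2/s}\big).$$

The vector $u_1\otimes Lu_2$ is tame, because $\|2^NW(f')\Omega\|^2=e^{3\|f'\|^2}$ and $\|f'\|^2\le C\log t$. Lemma 2 therefore gives
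$$I(u_1'\otimes u_2')\approx I(u_1\otimes Lu_2)=L\,I(u_1\otimes u_2).$$
The equality follows from (2), since $W(f')$ acts as $e^{-\|f'\|^2/2}e^{a^*(f')}$ on vectors with no photons below $\sigma$.

By (7), $A_{\sigma',s}(x_2/s)\,L=A_{\sigma,s}(x_2/s)\,\zeta(x_2/s)$. By (11) with $G=1-\zeta$ and Lemma 2,
$$\zeta(x_2/s)\,I\Theta_{\sigma,s}[h_*]\approx I\Theta_{\sigma,s}[h_*]. \tag{21}$$
This proves (20).

**Existence of the limit.** For $t\le s\le2t$, the relations (17), (20) and (18) give
$$\Psi_s\approx Z(\sigma_s,s)\approx Z(\sigma_t,s)\approx Z(\sigma_t,t)\approx\Psi_t .$$
That is, $\|\Psi_s-\Psi_t\|\le Ct^{-\eta}$ for some $\eta>0$. Summing over dyadic intervals shows that $\Psi_t$ converges.

The vector $Z(\sigma,s)$ does not involve $\bar\varepsilon$ or the $\theta_j$, so neither does the limit. Given two values of $\gamma$, choose $\gamma_\pm$ enclosing both. Then (17) and (20) show that the two limits agree.

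### Step 4. Clustering

Take $s=t$ and $\sigma=\sigma_t$. Let $\Theta=u_1[h_1]\otimes u_2[h_*]$, and let $\Theta'$ and $\Psi'_t$ be the corresponding vectors for the pair $(h_1',h_2')$. The cloud is the same for both pairs, and $A_{\sigma,t}(v)^*A_{\sigma,t}(v)=\zeta(v)^2$. All vectors involved have norm $\lesssim1$. So (17) and (21) give
$$\langle\Psi_t,\Psi_t'\rangle\approx\langle I\Theta,I\Theta'\rangle . \tag{22}$$

Let $R=t^{1/2}$. Let $Q=Q(x_1)$ be the projection in the one-photon space onto positions within distance $R$ of $x_1$. Put
$$\mathcal P=\Gamma(Q)\otimes\Gamma(1-Q).$$
This projection requires all photons of the atom to be inside that ball, and all photons of the electron to be outside it. On the range of $\mathcal P$ the map $I$ is isometric, because there it is the canonical unitary map
$$\mathcal F(\operatorname{Ran}Q)\otimes\mathcal F(\operatorname{Ran}(1-Q))\to\mathcal F .$$

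We claim that $\mathcal P\Theta\approx\Theta$. We have
$$1-\mathcal P\le d\Gamma(1-Q)\otimes1+1\otimes d\Gamma(Q).$$
Write the photon position as $x_1+y$, and use (6) and the notation of Lemma 3. This gives
$$(2\pi)^3\|(1-\mathcal P)J\Theta\|^2\le\int_{|y|\ge R}\|\check F_1(y)\|^2dy+\int_{|y|\le R}\|J\,\check F_2(x_1-x_2+y)\|^2dy .$$
The first integral is $O(R^{-2\bar\alpha})$ by Lemma 3(b). In the second, $|x_1-x_2+y|\ge ct/2$ on $\operatorname{supp}J$. By Lemma 3(a) with $\mu=-\frac32$, that integral is $O(R^3t^{-3})$. Together with (13), this proves the claim.

The projection $\mathcal P$ does not depend on the pair, so also $\mathcal P\Theta'\approx\Theta'$. It commutes with $N_1$ and $N_2$, so Lemma 2 applies:
$$\langle I\Theta,I\Theta'\rangle\approx\langle I\mathcal P\Theta,I\mathcal P\Theta'\rangle=\langle\mathcal P\Theta,\mathcal P\Theta'\rangle\approx\langle\Theta,\Theta'\rangle=\langle h_1,h_1'\rangle\langle h_2,h_2'\rangle .$$
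In the last equality the common phase $e^{i\Lambda(V_2,V_2)}$ has cancelled. With (22), this proves the first equality in (5).

Finally, Steps 1–3 apply with the atom deleted. In that case $I\Theta$ is replaced by $u_2$, $J=J_2(x_2/s)$ and $T=0$. Hence $\psi^+_{2,h_2}$ exists and has the stated independence. The relation (22) becomes $\langle\psi^+_{2,h_2},\psi^+_{2,h_2'}\rangle=\langle h_2,h_2'\rangle$ in the limit. The map $h\mapsto\psi_{1,h}$ is a strong limit of isometries, so $\langle\psi_{1,h_1},\psi_{1,h_1'}\rangle=\langle h_1,h_1'\rangle$. This proves the second equality in (5). ∎
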